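# A short proof that quantum RAMs and quantum Turing machines are equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Ying proved that quantum random access machines (QRAMs), their stored-program variant (QRASPs) and quantum Turing machines (QTMs) simulate one another. They deduced that P ⊆ EQRAMP ⊆ EQP ⊆ BQP = BQRAMP. We give a short proof with equal or better time bounds. Its core is one QTM with eight rules, which handles irreversibility, measurement and synchronisation together. The standardisation theorem at the heart of the original proof is not needed. We also give a direct proof of standardisation, with overhead $\log T$ in place of $\log^2T$.

## 1. Results and previous work

The models are recalled in Section 2. We write $M(x,y)$ for the probability that $M$ outputs $y$ on input $x$. One machine *simulates* another if all these probabilities are equal. All QTMs are well-formed and in normal form. We put $n=|x|$ and $T=T(n)$, and take logarithms to be at least 1.

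**Theorem 1.**

**(a)** If $T(n)\ge n$, every $T$-time QRAM is simulated by an $O(T)$-time QRASP, and conversely.

**(b)** For arbitrary $T$, every $T$-time QRAM is simulated by a stationary, unidirectional QTM with amplitude set $\{0,1,\pm1/\sqrt2,e^{i\pi/4}\}$. The QTM halts within time $O(T^4)$ for logarithmic cost and $O(T^6)$ for constant cost. If $T$ is a polynomial, the QTM can be taken standard.

**(c)** Let $T$ be QRAM-time constructible, and let the QTM $M$ halt within time $T$. There is a constant $c$ such that, for every $0<\varepsilon<1$, some QRAM $P$ of time $O(T^2\log T+T\log^c(T/\varepsilon))$ satisfies $|P(x,y)-M(x,y)|<\varepsilon$ for all $x,y$.

**(d)** P ⊆ EQRAMP ⊆ EQP ⊆ BQP = BQRAMP.

This contains the three main theorems of Wang and Ying [WY, §4]. In (b) their bounds are $O(T^4)$ and $O(T^8)$. In (c) they assume that $M$ is standard and obtain $O(T^2\lambda(\log(T/\varepsilon))^c)$, where $\lambda(m)\ge m$ bounds the time needed to compute $m$ bits of an amplitude. Our bound implies theirs.

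**Earlier proofs.** To prove (b) and (d), [WY] first make the QRAM address-safe and postpone its measurements. They translate it into a Turing machine with a quantum device, and then into a QTM with a history track and a transition table for each gate. Finally they standardise this QTM. That step uses the dovetailing, reversal and unidirection lemmas of Bernstein and Vazirani [BV], together with reversible machines for incrementing, comparing and shifting.

For (c), they cite the circuit simulation of QTMs by Yao [Yao] and Nishimura and Ozawa [NO]. This simulation has been simplified by Molina and Watrous [MW] and by Gurevich and Blass [GB]. Part (d) can also be reached through the exact equivalence of QTMs and uniform circuits in [NO], which then carries the work of building the QTM. I know of no shorter proof of the whole theorem.

**What is new.** Lemma 3 replaces the chain of constructions for (b). The head sweeps a window that grows by one cell per round, and each computation step is performed *on the new cell*. That cell keeps both the discarded information and the measurement result. The motion of the head does not depend on the data, so synchronisation reduces to padding a classical program. For (c), we use a single local gate and a rotation of the tape.

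Beyond textbook classical simulations, we use only two outside facts.

- **Exact gates** [NC, §4.3]. NOT and Toffoli, hence also controlled-SWAP, are exact products of the gates $\mathsf H$, $\mathsf T=\mathrm{diag}(1,e^{i\pi/4})$ and CNOT.
- **Solovay–Kitaev** [DN], also used in [WY]. Fix a unitary $C$ on finitely many qubits, with polynomial-time computable entries. Given $b$, one can compute in time $\mathrm{poly}(b)$ a circuit over $\mathsf H,\mathsf T$, CNOT that is within $2^{-b}$ of $C$ in operator norm, up to a global phase.

**Credit.** The individual techniques have precedents.

- Part (a) and the list representation of memory follow Cook and Reckhow [CR].
- Lemmas 1 and 2 are versions of the completion and unidirection lemmas of [BV].
- Logging is Bennett's idea [Ben], and classically controlled machines are studied in [PJ].
- Yamakami [Yam] sweeps a growing window to reduce the number of tapes.
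- Moving the tape instead of the head goes back to [HS]. An origin bit like the one in Section 4 also appears in [Os].

## 2. Models and two lemmas

The definitions are those of [WY], with instruction costs given up to constant factors.

**QRAMs.** A QRAM is a finite program acting on integer registers $X_0,X_1,\dots$ and qubits $Q_0,Q_1,\dots$, all initially zero. Its instructions are:

- $X_i\gets\text{const}$, $\;X_i\gets X_j\pm X_k$, $\;X_i\gets X_{X_j}$, $\;X_{X_i}\gets X_j$, and jump if $X_j>0$;
- read the next input bit ($-1$ after the end), and write an output bit;
- apply $\mathsf H$, $\mathsf T$ or CNOT to distinct qubits whose addresses are held in registers, or measure such a qubit into a register.

A negative address stops the machine. An instruction costs $1+\sum l(v)$, summed over the integers $v$ it reads. Here $l(v)$ is either 1 (*constant cost*) or the bit length of $v$ (*logarithmic cost*). The machine is *$T$-time* if every run of positive probability costs at most $T(n)$. A function $T(n)\ge n$ is *QRAM-time constructible* if an $O(T)$-time QRAM outputs $T(n)$ in binary with certainty.

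**QRASPs.** A QRASP keeps its program in its registers, and has an accumulator and an instruction counter. Its instructions are load-constant, add, subtract, store, branch-if-positive, read, print, the three gates, measure and halt. They use direct addresses only, but may overwrite the program. Costs are as above and include $l$ of the instruction counter.

**QTMs.** A QTM has states $Q\ni q_0,q_f$, an alphabet $\Sigma$ with blank $\#$, and one two-way infinite tape divided into tracks. In state $p$ reading $\tau$, it writes $\sigma$, enters $q$ and moves in direction $d\in\{L,R\}=\{-1,+1\}$ with a polynomial-time computable amplitude $\delta(p,\tau,\sigma,q,d)$. It is *well-formed* if the resulting operator $U$ on configurations is unitary. It is in *normal form* if $q_f$ always goes to $q_0$, moving right and leaving the symbol unchanged.

The machine starts in $q_0$ on cell 0, with $x$ written on track 1 from cell 0. After each step we measure whether the state is $q_f$, and halt if it is. The output is the measured content of track 2 with blanks deleted. The machine *halts within time $T$* if it has halted by then with probability 1. It is

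- *stationary* if it always halts on cell 0;
- *unidirectional* if each state $q$ is entered only by moves in one direction $d(q)$;
- *standard* if it is both, and halts with certainty at a time depending only on $n$.

**Classes.** EQP and BQP are defined by stationary QTMs that, on each input, halt with certainty at a single, polynomially bounded time. EQRAMP and BQRAMP are defined by polynomial-time QRAMs. For the exact classes, the probability of output 1 is 1 on the language and 0 off it. For the bounded-error classes it is at least $2/3$ and at most $1/3$, respectively.

### Building QTMs from rules

A step of a unidirectional QTM applies a matrix $C$, its *coin*, to the state and the scanned symbol. It then moves in the direction of the new state. The move permutes configurations, so $U$ is unitary exactly when $C$ is.

A *rule* is a unitary map from the span of a *source* $D\subseteq(Q\setminus\{q_f\})\times\Sigma$ onto the span of a *target* $E\subseteq(Q\setminus\{q_0\})\times\Sigma$, with polynomial-time computable entries.

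**Lemma 1.** Give each state a direction, with $d(q_0)=R$. Any list of rules with disjoint sources and disjoint targets is obeyed by a unidirectional QTM whose amplitudes are 0, 1 and the entries of the rules.

*Proof.* Add $(q_f,\sigma)\mapsto(q_0,\sigma)$ for all $\sigma$. Equally many pairs are now unused as sources and as targets, so we can match them by a bijection. The result is a unitary coin. ∎

The next lemma is needed only when a given QTM is not already unidirectional.

**Lemma 2.** A QTM $M$ that halts within time $T$ is simulated by a unidirectional QTM that halts within time $3T+2$. Its amplitudes are among 0, 1, those of $M$, and their conjugates.

*Proof.* Put $v_d(p,\tau,\sigma)=\sum_q\delta(p,\tau,\sigma,q,d)|q\rangle$. Consider two configurations that are blank outside cells $-1$ and $1$:

- state $p$, head on $-1$, and these cells holding $\tau,\sigma'$;
- state $p'$, head on $1$, and these cells holding $\sigma,\tau'$.

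Their images under $U$ are orthogonal, and they can overlap only where the head is on 0 and the cells hold $\sigma,\sigma'$. Hence $v_R(p,\tau,\sigma)\perp v_L(p',\tau',\sigma')$.

Let $\Pi_R$ project $\mathbb C^Q$ onto the span of all the $v_R$, and let $\Pi_L=I-\Pi_R$. Let $A_d$ be the matrix on $Q\times\Sigma$ formed by the amplitudes with direction $d$, and put $C=A_L+A_R$. Then $A_d=\Pi_dC$. Also $C^\dagger C=A_L^\dagger A_L+A_R^\dagger A_R=I$, because $U$ is an isometry.

Add a register $e\in\mathbb Z_3$, and let $X|e\rangle=|e+1\rangle$. For $k=1,2$ the matrix
$$W_k=A_L\otimes I+A_R\otimes X^k=(\Pi_L\otimes I+\Pi_R\otimes X^k)\,C$$
is unitary. Its nonzero entries are amplitudes of $M$, since $I$ and $X^k$ have disjoint supports. Moreover,
$$W_1W_2^\dagger=\Pi_L\otimes I+\Pi_R\otimes X^{-1}.$$

The new machine has states (phase, $p$, $e$, spare symbol) and cycles through three phases.

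- Phase 0: apply $W_1$ to $p$, the scanned symbol and $e$. Move left if now $e=0$, and right otherwise.
- Phase 1: apply $W_2^\dagger$ to $p$, the spare symbol and $e$. Move left.
- Phase 2: apply $W_1$ to $p$, the spare symbol and $e$. Move right.

This is a unitary coin, and each move is determined by the new state. Starting from $e=0$, phase 0 performs a step of $M$ and records its direction in $e$. Phases 1 and 2 together reset $e$ and change nothing else.

Take $(0,q_f,0,\#)$ as the final state and its successor $(1,q_0,1,\#)$ as the initial state. This gives normal form. Since $\Pi_R|q_0\rangle=|q_0\rangle$, the first two steps lead to $(0,q_0,0,\#)$ on cell 0. ∎

## 3. QTMs simulate QRAMs

### Stack machines

A *stack machine* has a finite classical state, two working qubits, finitely many stacks of *items*, and a *hand* holding one item. An item consists of a letter from a finite alphabet and a qubit. The blank item is $(\#,|0\rangle)$, and popping an empty stack yields a blank. Initially the stacks are empty, the hand is blank and the working qubits are zero.

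Write $u$ for the pair (state, letter in hand). Let $x_t$ be input bit number $t$, with $x_t=\#$ for $t\ge n$. Round $t=0,1,\dots$ has two parts.

1. As dictated by $u$, apply $I$, $\mathsf H$, $\mathsf T$, CNOT or SWAP among the working qubits and the qubit in hand, or measure one of these three. Let $m$ be the result, with $m=0$ if nothing is measured. Replace $u$ by $f(u,m,x_t)$, for a fixed function $f$.
2. If the new state $s$ is a halting state, stop. Otherwise pop stack $j(s)$, push the item in hand onto stack $i(s)$, and take the popped item in hand.

The output is the sequence of nonblank letters on stack 1, read from the top. The function $f$ need not be reversible.

**Lemma 3.** Every stack machine is simulated by a stationary, unidirectional QTM whose amplitudes are 0, 1 and the entries of the gates used. Runs that halt in round $t$ correspond to halting at time exactly $t^2+3t+4$.

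*Proof.* The tape has the input track, tracks for the stacks, a log track and a marker track. The letters of stack 1 form track 2.

Besides $q_0$, $q_f$ and an auxiliary state $q_1$, a state of the QTM consists of a *mode* (New, Pop or Push) and some *registers*. The registers hold $s$, the working qubits, the hand and one more item, the *carry*.

For $a\in\{0,1,\#\}$ define a unitary $G_a$ acting on $u$, on the three qubits $b\in\{0,1\}^3$ and on the scanned log symbol. It first applies the gate dictated by $u$, if any. It then applies a permutation extending the injection
$$(u,\;b,\;\#)\longmapsto\big(f(u,m,a),\;b,\;(u,m)\big),$$
where $m$ is the bit of $b$ that $u$ asks to measure, or 0 if there is none.

The rules are as follows. Swaps with a stack are omitted when $s$ is a halting state.

| | mode, marker | new mode, marker | move | action |
|---|---|---|---|---|
| 1 | $q_0$, # | $q_1$, # | L | |
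| 2 | $q_1$, # | New, ⊢ | R | initialise the registers |
| 3 | New, # | Pop, ⊣ | L | apply $G_a$, where $a$ is the scanned input symbol |
| 4 | Pop, # | Pop, # | L | swap the carry with the scanned item of stack $j(s)$ |
| 5 | Pop, ⊢ ($s$ not halting) | Push, ⊢ | R | swap the carry with the hand |
| 6 | Push, # | Push, # | R | swap the carry with the scanned item of stack $i(s)$ |
| 7 | Push, ⊣ | New, # | R | as in rule 6 |
| 8 | Pop, ⊢ ($s$ halting) | $q_f$, a symbol recording the registers | R | |

Each row is unitary from its source onto its target. The sources are disjoint, the targets are disjoint, and the new mode determines the move. So Lemma 1 gives a QTM.

Rules 1 and 2 put ⊢ on cell $-1$. We claim that round $t$ starts in the following situation, as it does for $t=0$:

> The head is on cell $t$ in mode New, the carry is blank, and ⊢ is the only marker. The stacks and the log lie in cells $0,\dots,t-1$, with the stack tops in cell 0.

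Rule 3 performs part 1 of the round, reading $x_t$ and using the fresh log cell $t$. Rule 4 then acts on cells $t-1,\dots,0$. It shifts stack $j(s)$ one cell left and leaves its top in the carry. Rule 5 exchanges this item with the hand. Rules 6 and 7 act on cells $0,\dots,t$. They push the old hand onto stack $i(s)$, leave the carry blank and erase ⊣. This restores the situation for $t+1$, after $2t+3$ steps.

If instead $s$ is halting, rule 8 stops the QTM on cell 0, with the stacks intact, at time
$$2+\sum_{r<t}(2r+3)+(t+2)=t^2+3t+4.$$

It remains to compare probabilities. Let $\mu$ be a sequence of results $m$, and let $\psi_\mu$ be the unnormalised state of the stack machine's qubits after these results. By induction on the rounds, the surviving state of the QTM is the sum, over all $\mu$ that have not yet halted, of
$$|\text{log of }\mu\rangle\,|\text{classical data after }\mu\rangle\otimes\psi_\mu .$$
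Different $\mu$ have different logs, so these terms are orthogonal. Each halting $\mu$ therefore has probability $\|\psi_\mu\|^2$ in both machines, and gives the same output in both. ∎

### Proof of Theorem 1(b)

Give a stack machine one stack that stays empty and one for discarded items. It can then push or pop any other stack at will. Two stacks make a tape. So it can run any deterministic multitape Turing machine with constant slowdown, and each tape cell carries a qubit. We program it to simulate the QRAM.

**Input.** First copy the input to a tape. If $T(n)\ge n$ for all $n$, this takes $O(T)$ rounds. Otherwise $T(n_0)<n_0$ for some $n_0$. Then the QRAM never reads past the first $n_0$ bits of a longer input, and we copy only those bits.

**Memory.** Keep one list of records (address, integer) and one list of records (address, qubit), with numbers in binary.

- To write a register, append a record.
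- To read a register, find the newest record with its address. If there is none, the value is 0.
- To use a qubit, find its record, appending one with a fresh $|0\rangle$ if necessary. Swap the qubit into a working qubit, and swap it back after the gate or measurement.

Collect the output bits on a stack, and move them to stack 1 at the end.

**Time.** If the lists have length at most $\Lambda$, one instruction takes $O(\Lambda+1)$ rounds. Under logarithmic cost, the records an instruction appends have length at most a constant times its cost, so $\Lambda=O(T)$. Under constant cost, an addition or subtraction at most doubles the largest absolute value in memory. All integers then have $O(T)$ bits, so $\Lambda=O(T^2)$.

There are at most $T$ instructions. The stack machine thus halts within $N=O(T^2)$ or $N=O(T^3)$ rounds, respectively. Lemma 3 gives a QTM of time $O(N^2)$. Including states that apply $\mathsf H$ and $\mathsf T$, even if they are never reached, makes the amplitude set exactly the stated one.

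**Synchronisation.** If $T$ is a polynomial, take $N$ to be a polynomial with natural coefficients. After copying the input, put $N(n)$ tokens on a new stack. This takes $O(N)$ rounds, and their number depends only on $n$. Then alternate between one round of the simulation, idle once the simulation has finished, and discarding one token in a fixed number of rounds. Halt when the tokens run out.

All runs on inputs of length $n$ now halt in the same round. By Lemma 3 the QTM is standard. ∎

## 4. QRAMs simulate QTMs

*Proof of Theorem 1(c).* By Lemma 2 we may assume that $M$ is unidirectional, with coin $C$, and halts within time $t=3T+2$. The QRAM stores $x$ and computes $t$, at cost $O(T\log T)$. Only cells $-t,\dots,t$ of $M$ matter.

Encode the state $q$ in a fixed number of qubits, one of which gives $d(q)$ while another says whether $q=q_f$. Store the tape in a ring of $2t+1$ blocks of qubits. When the head is on cell $\xi$, cell $k$ is kept in block $k-\xi\bmod(2t+1)$. Each block has one extra bit, which is 1 only for cell 0. The position of this bit determines $\xi$, so distinct configurations get distinct basis states.

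Prepare the initial configuration with NOT gates, and repeat the following at most $t$ times.

1. Apply $C$ to the state and the symbol in block 0. On unused codewords $C$ acts as the identity.
2. Rotate the ring by $-d(q)$, controlled by the direction qubit.
3. Measure the qubit that says whether $q=q_f$, and leave the loop if so.

Steps 1 and 2 are exactly $U$, and step 3 is the halting measurement of $M$. At the end, measure the ring, locate cell 0 and print the bits on track 2 in order. This procedure has exactly the output distribution of $M$.

A rotation is a product of $2t$ swaps of blocks. So step 2 consists of $O(T)$ controlled-SWAP and NOT gates, which the QRAM performs exactly. Only $C$ must be approximated.

Choose $b=O(\log(T/\varepsilon))$ with $t2^{-b}<\varepsilon$, and compute one Solovay–Kitaev circuit for $C$. Each use of it changes the state by at most $2^{-b}$ in trace distance. Later gates and measurements do not increase this distance. Hence every output probability changes by less than $\varepsilon$.

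The rotations take $O(T^2)$ instructions, each of cost $O(\log T)$. Computing the circuit and applying it $t$ times costs $T\cdot\mathrm{poly}(b)$. ∎

## 5. Stored programs and complexity classes

*Proof of Theorem 1(a).* Let $K$ be a large enough constant.

To simulate a QRASP, a QRAM keeps the accumulator, the instruction counter and scratch values in its first $K$ registers. It keeps the QRASP's register $j$ in $X_{j+K}$. It loads the program, then repeatedly fetches, decodes and executes one instruction, stopping on a negative address.

To simulate a QRAM, a QRASP replaces each instruction by a fixed block of code. It keeps $X_j$ in register $j+K$, above the code. For an indirect or quantum instruction, the block loads each address and stops if it is negative. Otherwise it adds $K$ if the address is classical, and stores the result in the operand field of the instruction that uses it. The instruction counter stays bounded.

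In both directions, one instruction becomes $O(1)$ instructions. The integers they handle are, up to sign and additive constants, the operands and result of the original instruction. So the cost grows by a constant factor. A final instruction that aborts before reading all its operands adds at most $O(T)$.

Gates and measurements are passed on unchanged. Thus runs correspond one to one, with equal probabilities and outputs. ∎

*Proof of Theorem 1(d).* A RAM simulates a Turing machine in polynomial time, so P ⊆ EQRAMP. The last sentence of (b) gives EQRAMP ⊆ EQP and BQRAMP ⊆ BQP. The inclusion EQP ⊆ BQP holds by definition.

For BQP ⊆ BQRAMP, apply (c) with a bound $T=n^k+k$, $k\ge2$, and $\varepsilon=1/60$. The resulting QRAM is correct with probability $p\ge0.65$. The majority of three runs on fresh registers and qubits is correct with probability $3p^2-2p^3>2/3$. ∎

This completes the proof of Theorem 1.

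## 6. Supplement: standardisation

Nothing above depends on this section. We include it because the standardisation theorem of [WY] is of independent interest.

A *clock* for a function $T(n)\ge n$ is a standard QTM of time $O(T)$ that keeps $x$ on track 1 and writes $T(n)$ in binary on track 2, with the leading digit in cell 0. We allow it to leave garbage on other tracks. Every function that is time constructible in the sense of [WY] has a clock.

**Theorem 2.** Suppose $T$ has a clock and the QTM $M$ halts within time $T$. Then $M$ is simulated by a standard QTM $M'$ of time $O(T\log T)$. The amplitudes of $M'$ are among 0, 1, those of the clock, those of $M$ and, if $M$ is not unidirectional, the conjugates of those of $M$.

The time bound in [WY] is $O(T\log^2T)$. Their statement allows only 0, 1 and the amplitudes of $M$. Theorem 2 gives this when the clock is classical and $M$ is either unidirectional or has an amplitude set closed under conjugation. I do not prove that clause in the remaining cases. The argument of [WY] does not establish it there either: it runs the clock as a subroutine and applies the change of basis from [BV], and both can introduce new amplitudes.

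**Clocks.** By normal form, the coin of a unidirectional QTM restricts to a single rule, from its non-final states onto its non-initial states. Lemma 1 therefore lets us run such machines in succession, identifying the final state of one with the initial state of the next.

Let $g$ be a nonconstant polynomial with natural coefficients. Lemma 3 gives a stationary QTM with amplitudes 0 and 1 that computes $g(v)$ from $v$ in time $\mathrm{polylog}\,v$. Running it on the output of a clock for $T$ gives a clock for $g(T)$, with no new amplitudes. If $\deg g\ge2$, Lemma 3 also gives a classical clock for $g(n)$, since counting the input and evaluating $g$ take $O(n)$ rounds.

**Idea.** Carry a counter of left moves next to the head. When $M$ halts, keep going left until there have been exactly $T$ left moves, then go right to a fixed cell. Every branch then makes the same number of moves in each direction. Letting a halted machine coast is also used in [WY] and [GB], and the travelling counter is a classical device.

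*Proof of Theorem 2.* By Lemma 2 and the clock for $3T+2$, we may assume that $M$ is unidirectional, with coin $C$.

**The machine.** $M'$ has the tracks of $M$ and of the clock, which share only the input track. The clock's output is the *counter*, and it has $\ell=O(\log T)$ digits. Each cell also has three flags, called *stop*, *turn* and *home*.

The main states are triples $(\text{mode},p,\kappa)$.

- The modes Out and Ret have direction $R$. The modes In and Dec have direction $L$.
- The value $p$ lies in $Q\cup\{p_L,p_R\}$, where we set $d(p_L)=L$ and $d(p_R)=R$.
- The carry $\kappa$ lies in $\{0,1,\#\}$.

$M'$ first runs the clock. Using fresh states, it then visits cells $1,0,-1$ and sets *home* on cell 1. From cell $-1$, whose counter symbol is blank, it enters $(\text{Out},q_0,\#)$.

Let $\gamma$ be the scanned counter symbol. In modes Out and In, if $(\kappa,\gamma)\ne(\#,\#)$, the machine keeps its mode, and it swaps $\kappa$ with $\gamma$ if the mode's direction is $d(p)$. This rule permutes its own source.

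In all the remaining rules $\kappa=\#$, and we display only $(\text{mode},\gamma)$. At the right end of the counter, the machine turns round if $d(p)=R$:
$$(\text{Out},\#)\to(\text{In},\#).$$
If $d(p)=L$, it first decrements the counter:
$$(\text{Out},\#)\to(\text{Dec},\#),\qquad(\text{Dec},0)\to(\text{Dec},1),\qquad(\text{Dec},1)\to(\text{Ret},0),$$
$$(\text{Ret},1)\to(\text{Ret},1),\qquad(\text{Ret},\#)\to(\text{In},\#).$$

At the left end it uses the following rules. All but the last lead to $(\text{Out},\#)$.

| from | condition | action |
|---|---|---|
| In, # | $p\in Q\setminus\{q_f\}$ | apply $C$ to $p$ and the scanned symbol of $M$ |
| In, # | $p=q_f$, no *stop* | set *stop*, put $p=p_L$ |
| In, # | $p=p_L$, no *stop* | none |
| Dec, # | $p=p_L$, no *turn* | set *turn*, put $p=p_R$ |
| In, # | $p=p_R$, no *turn*, no *home* | none |
| In, # | $p=p_R$, *home* | enter the final state, moving left |

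The sources are disjoint. The two targets of the form $(\text{In},\#)$ differ in $d(p)$. The targets of the form $(\text{Out},\#)$ differ in $p$ or in a flag. In particular, $p=q_0$ arises only from the start-up. The other targets are visibly distinct, so Lemma 1 applies.

**Laps.** Suppose the head leaves cell $\xi$ in mode Out with blank carry, and the counter lies in cells $\xi+1,\dots,\xi+\ell$. The head crosses the counter and comes back, dragging it one cell in direction $d(p)$. It ends on cell $\xi+d(p)$, in the situation $(\text{In},\#)$. Call this a *lap*.

A right lap takes $2\ell+3$ steps. A left lap also decrements the counter. It takes $O(\ell)$ steps, a number that depends only on $\ell$ and the counter value. The one exception is a left lap with counter 0. This lap *fails*, ending on cell $\xi$ in the situation $(\text{Dec},\#)$.

**Correctness.** The first lap brings the head to cell 0 with $p=q_0$. From then on, each computation path of $M$ is followed with the same amplitude, one lap per step.

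Consider the paths that reach a configuration $z$ of $M$ after $t\le T$ steps without halting earlier. They all have the same numbers $n_L,n_R$ of left and right moves, because $n_L+n_R=t$ and $n_R-n_L$ is the head position. No lap has failed, since $n_L\le T$. So in $M'$ they all reach the same configuration at the same time, and their amplitudes add up to the same value $\alpha(t,z)$ as in $M$.

If $t=T$ and $z$ is not final, then $\alpha(t,z)=0$, because $M$ halts within time $T$. These paths therefore contribute nothing afterwards.

If $z$ is final, the continuation is deterministic.

1. $M'$ sets *stop* on cell $n_R-n_L$.
2. It makes $T-n_L$ further left laps, and then one failed lap.
3. It sets *turn* on cell $n_R-T\le0$.
4. It makes $T+1-n_R$ right laps, reaching *home*, and halts on cell 0.

Every such branch makes $T+2$ right laps in total, and one left lap for each counter value $T,T-1,\dots,0$. So all branches halt at the same time. This time is $O(T\log T)$ and depends only on $n$.

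The final tape contains the tape of $z$, and the flags *stop* and *turn* determine $n_L$ and $n_R$. Distinct pairs $(t,z)$ thus give orthogonal final states. Hence $M'(x,y)$ is the sum of $|\alpha(t,z)|^2$ over all $t$ and all final $z$ with output $y$. This sum is $M(x,y)$. ∎

Two further statements of [WY] follow. Since every polynomial is bounded by one with a clock, EQP and BQP do not change if their machines may halt on any cell and at random, polynomially bounded times. Also, for every time-constructible $T$, a $T$-time QRAM is simulated by a standard QTM of time $O(T^4\log T)$ for logarithmic cost, or $O(T^6\log T)$ for constant cost.
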